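# The Rate–Complexity Tradeoff of Associated Subsequence Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** A genome-wide association study (GWAS) must find the $L$ loci, out of $G$, that influence a phenotype. A capacity governs the number of individuals required, but the standard decoder that attains it examines about $G^L$ sets of loci. We determine how much of this search is necessary for decoders of bounded depth. For every fixed $L$, every joint law of the causal loci and the phenotype, and every rate $R$ below capacity, we give a single-letter formula for an exponent $E(R)$. For each $\eta>0$, constant-depth circuits of size $G^{E(R)+\eta}$ retrieve the loci exactly, while circuits of size $G^{E(R)-\eta}$ and depth $o(\log G/\log\log G)$ fail with probability tending to one. No hardness assumption is used. For a random association function over $q$ symbols and $N$ individuals, the exponent is $\max\{L-\log_q(N/\log G),0\}\pm O(\log L)$, so nearly exhaustive search is unavoidable at every fixed positive rate. We also find the exponent for unlimited samples, and show that Markov dependence along the genome leaves the tradeoff unchanged.

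## I. Introduction

A GWAS uses the genomes and phenotypes of $N$ individuals to locate the variants behind a trait. It spends two resources, individuals and computation. When variants act jointly, each may be nearly invisible alone, and computation becomes a serious obstacle. Even the search over pairs of loci has prompted specialized algorithms [5], [6].

Tahmasebi, Maddah-Ali and Motahari [1] formulated the statistical problem as *associated subsequence retrieval* and found its capacity for a random association function. Related sample thresholds are known for general sparse models [2]–[4]. The achievability proofs search through all candidate sets. This leaves two questions. Can the capacity be reached with much less work? If not, how much work do additional individuals save?

On the algorithmic side, Dubiner [7] analysed bucketing codes for finding one correlated pair and proved lower bounds within that class of methods. Valiant [8] found noisy parities faster by using matrix multiplication and more samples.

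Unconditional lower bounds of the relevant strength are out of reach for general circuits, but not for circuits of bounded depth. Rossman's method [9] led to a determination of the average-case size exponent of subgraph isomorphism up to an additive constant [10], [11]. Recent work gives bounds for orthogonal vectors, hyperclique, $k$-XOR and $k$-SUM [12]–[15], and [16] derives circuit lower bounds from sharp statistical thresholds. To our knowledge, no exact exponent was known for a general statistical model of this kind.

The main contribution of this paper is such an exponent, for every association law and every rate. The decoders are arbitrary Boolean circuits of bounded depth. For fixed $L$ and a positive rate, they can carry out exhaustive search, single-locus tests, stepwise selection, meet-in-the-middle search and locality-sensitive hashing. We prove that an optimal decoder repeatedly merges lists of partial solutions through a random codebook. The cost of a merge is determined by the *tension region*, introduced in [17] to study secure sampling. The formula also covers case-control sampling, mixtures of causal sets and Markov genomes, which [1] raises as further directions.

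Section II gives the model and Section III the results. Sections IV–VII contain the proofs, with technical lemmas deferred to the appendices. Section VIII discusses what remains open.

## II. Problem Statement

### A. Notation

Logarithms are in base two, $h$ is the binary entropy, $[n]=\{1,\dots,n\}$, and $X_A=(X_j)_{j\in A}$. "With high probability" (w.h.p.) refers to $G\to\infty$.

A sequence is *$\epsilon$-typical* for a law if the frequency of each letter is within a factor $1\pm\epsilon$ of its probability. We use the following standard estimate [18, Ch. 2].

**(T)** Given $\mathbf x$ of length $n$, draw $\mathbf w$ letter by letter from a kernel $\Phi$, and let $d=D(P_{W|X}\|\Phi\,|P_X)<\infty$. Then $(\mathbf x,\mathbf w)$ is $2\epsilon$-typical for $P_{XW}$ with probability at most $2^{-n(d-O(\epsilon))}$. If $\mathbf x$ is $\epsilon$-typical and $n$ is large, this probability is at least $2^{-n(d+O(\epsilon))}$.

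### B. System Model

Fix $L$, finite alphabets $\mathcal X$ and $\mathcal Y$ with $q=|\mathcal X|\ge2$, and a positive law $p$ on $\mathcal X$. Fix also an **arbitrary** law $P$ of $(X_1,\dots,X_L,Y)$ on $\mathcal X^L\times\mathcal Y$.

The causal loci $S=(S_1,\dots,S_L)$ are distinct elements of $[G]$, chosen uniformly. For each of $N$ independent individuals, the symbols at $S$ and the label have law $P$. All other symbols are drawn independently from $p$. The dataset is an $N\times G$ matrix, with one column per locus, and a label vector $\mathbf y$.

**Remark 1.** The model of [1] has uniform symbols and $Y=f(X)\oplus\mathrm{Bern}(\alpha)$. Requiring $S_1<\dots<S_L$ conditions on an event of probability $1/L!$ and affects none of our results. Case-control sampling reweights $P$ by a function of $Y$. Subpopulations with a common $p$ and different causal sets give a single $P$ on the union of those sets.

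**Definition 1.** A *decoder* is a circuit of NOT gates and AND and OR gates of unbounded fan-in. It reads the dataset in binary and outputs $L$ indices. It *succeeds* if they form the set $\{S_1,\dots,S_L\}$. Its *size* is its number of wires. A sequence of decoders is *shallow* if its depth is $o(\log G/\log\log G)$.

**Definition 2.** If $N/\log G\to c\in(0,\infty)$, the *rate* is $R=L/c$.

This is the rate $Gh(L/G)/N$ of [1] in the limit. Put
$$Q=p^{L}\times P_Y,\qquad D_A=D(P_{X_AY}\|Q_{X_AY}),\qquad \Delta(A)=|A|-cD_A,$$
and
$$C=\min_{K\subsetneq[L]}\frac{L\,(D_{[L]}-D_K)}{L-|K|}.$$
We assume $C>0$. When $X\sim p^L$, we have $D_A=I(X_A;Y)$, and $C$ is the familiar capacity [2]–[4]. In general, Fano's inequality with $S_K$ revealed rules out reliable retrieval above $C$ by any method. The condition $R<C$ says that $\Delta([L])<\Delta(K)$ for all $K\ne[L]$.

**Definition 3.** Let $A,B\subseteq[L]$, and let $W$ be a finite random variable jointly distributed with $(X,Y)\sim P$. Set
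$$
\begin{aligned}
t_1&=\Delta(A)+c\,I(W;X_B\mid X_A,Y),\\
t_2&=\Delta(B)+c\,I(W;X_A\mid X_B,Y),\\
t_3&=\Delta(A\cup B)+c\,I(X_A;X_B\mid W,X_{A\cap B},Y).
\end{aligned}
$$
The *merge cost* is $\mu(A,B)=\min_W\max\{t_1,t_2,t_3\}$.

By the support lemma [18, App. C], $q^L|\mathcal Y|+2$ values of $W$ suffice, so the minimum is attained. Whenever $A,B$ are given, we write $J=A\cap B$, $F=A\cup B$, and
$$u=I(W;X_A|X_J,Y),\quad v=I(W;X_B|X_J,Y),\quad z=I(W;X_F|X_J,Y).$$
The chain rule gives
$$
\begin{aligned}
&t_1=\Delta(A)+c(z-u),\qquad t_2=\Delta(B)+c(z-v),\\
&t_3=\Delta(A)+\Delta(B)-\Delta(J)+c(z-u-v).
\end{aligned}\tag{1}
$$

**Definition 4.** Let $K\subsetneq[L]$. A *schedule over $K$* is a sequence of sets $A_1,\dots,A_n$ with $\Delta(A_n)\le\Delta(K)$. Each set is either $K\cup\{j\}$ for some $j\notin K$, or the union of two specified earlier sets. The *cost* of the schedule is the maximum of $1$ and the numbers $\mu(A,B)-\Delta(K)$ over its unions. Let $e_K(R)$ be the least cost, and define
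$$E(R)=\max_{K\subsetneq[L]}e_K(R).$$

**Remark 2.** Regard $(X_K,Y)$ as the label and $[L]\setminus K$ as the unknown part. This is again a model of our type, with
$$\Delta'(A)=\Delta(A\cup K)-\Delta(K),\qquad \mu'(A,B)=\mu(A\cup K,B\cup K)-\Delta(K).$$
Its $e_\emptyset$ is the original $e_K$. The proofs can therefore concentrate on $K=\emptyset$.

## III. Main Results

The first theorem identifies $E(R)$ as the exact size exponent.

**Theorem 1.** *Let $0<R<C$.*

(a) *For every $\eta>0$, there are decoders of constant depth and size at most $G^{E(R)+\eta}$ that succeed w.h.p.*

(b) *If $\tau<E(R)$, there is $\delta>0$ such that shallow decoders of size at most $G^\tau$ succeed with probability at most $G^{-\delta}$ for large $G$. More precisely, if $\tau<e_K(R)$, such a bound holds for the probability of outputting even one $S_j$ with $j\notin K$.*

**Remark 3.** To merge candidates for $S_A$ and $S_B$, the decoder assigns them to buckets described by $W$. Then $t_1$ and $t_2$ are the exponents of the numbers of assignments, and $t_3$ is the exponent of the number of pairs that meet. This extends the bucketing of [7] and the union sequences of [10], [11].

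**Remark 4.** The converse starts from the argument of [9], [10], which locates a gate where two partial solutions combine. Applied directly, that argument charges only $\Delta(A\cup B)$. The two inputs of such a gate are also considered jointly in [13], for hypercliques. Our main new step is Lemma 4, which extracts an auxiliary variable from the two inputs and charges the full cost $\mu(A,B)$.

Next we evaluate the formula for the model of [1].

**Theorem 2.** *Fix $q$, $\alpha\in[0,1/2)$ and $\gamma_0\in(0,1/2)$. Let the symbols be uniform and $Y=f(X)\oplus\mathrm{Bern}(\alpha)$, where $f:\mathcal X^L\to\{0,1\}$ has exactly $\gamma q^L$ ones and $\gamma\in[\gamma_0,1-\gamma_0]$. Put $\beta=\mathbb P(Y=1)$. For a fraction of these $f$ tending to one as $L\to\infty$, we have $C=h(\beta)-h(\alpha)$ and, uniformly in $0<R<C$,*
$$E(R)=\max\{L-\log_q(L/R),\,0\}\pm O(\log L).$$
*The same estimate holds for $e_\emptyset(R)$.*

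**Remark 5.** At any fixed positive rate, a shallow decoder thus needs size $G^{L-O(\log L)}$ to find a single causal locus, even if it knows $f$. Up to the error term, each factor $q$ in the sample size saves one factor $G$ of computation. The upper bound does not require knowledge of $f$. One runs the decoders for all the finitely many $f$ covered by the theorem, and their final test can be taken to be the same.

Since samples can be discarded, $E$ is nondecreasing. Let $E(0)=\lim_{R\downarrow0}E(R)$.

**Theorem 3.** *If $\tau<E(0)$, shallow decoders of size at most $G^\tau$ succeed with probability $o(1)$, however large $N$ is. Thus $E(0)$ is the exact exponent with unlimited samples.*

*For the parity of an even number $L$ of uniform bits, with noise $\alpha\in(0,1/2)$ and $\rho=1-2\alpha$, we have $E(0)=L/(1+\rho)$.*

**Remark 6.** In the language of learning theory, this gives the bounded-depth size exponent of finding the relevant variables of every fixed noisy junta. For two-bit parity it shows that Dubiner's exponent [7] is optimal among all shallow circuits.

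Finally, consider a stationary Markov chain on $\mathcal X$ with positive transition probabilities and stationary law $p$. In the *Markov model*, the causal symbols and the label have law $P$. The rest of the genome follows the chain conditioned on the causal symbols. When $X\sim p^L$, this is asymptotically the same as drawing the whole genome from the chain and then drawing the label from $P_{Y|X}$.

**Theorem 4.** *Theorem 1 holds in the Markov model, with the same $C$ and $E(R)$, and with $o(1)$ in place of $G^{-\delta}$.*

## IV. Proof of Theorem 1

### A. Achievability

Fix a small $\epsilon>0$ and a power of two $b\in[G^\epsilon,2G^\epsilon)$. Constants in $O(\epsilon)$ and in the exponent of $b^{O(1)}$ do not depend on $\epsilon$. We build a random circuit of constant depth and size $G^{E(R)}b^{O(1)}$. Its randomness can then be fixed by averaging.

An *array* is a sequence of slots, each empty or holding a record of $O(\log G)$ bits. Records may carry keys. A *match* between two arrays is a pair of slots, one from each, with equal keys.

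**Lemma 1.** *Let $1\le M'\le M\le G^{O(1)}$. On arrays with at most $M$ slots, random circuits of constant depth and size $Mb^{O(1)}$ can do the following, with probabilities uniform over inputs.*

(i) *Compress: output $O(bM')$ slots that hold only input records, without repetition. If there are at most $M'$ distinct input records, any given one is kept w.h.p.*

(ii) *Join: output an array of matches. Suppose that a nonempty set of matches, unknown to the circuit, is declared wanted, and at most $M$ matches are unwanted. Then w.h.p. the output contains a wanted match.*

*Proof.* See Appendix A. ∎

Split the rows into $\lceil1/\epsilon\rceil$ *segments* of equal length $n$, discarding the remainder. Any Boolean function of one segment of $\mathbf y$ and at most $L$ columns has $O(\epsilon\log G)$ input bits. It is therefore computed by a table of size $b^{O(1)}$.

Split $[G]$ into $b$ intervals of nearly equal length. W.h.p. the $S_j$ lie in distinct, nonadjacent intervals $I_j$. We try all such choices in parallel and analyse the correct one.

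An *$A$-tuple* chooses one locus in $I_j$ for each $j\in A$. Its record stores these loci and their columns. Its *correct part* is the set of $j$ for which it chooses $S_j$. It is *typical* if its columns and $\mathbf y$ are $2\epsilon$-typical for $P_{X_AY}$ on every segment.

**Lemma 2.** *A random circuit of constant depth and size $G^{e_\emptyset(R)}b^{O(1)}$ outputs $b^{O(1)}$ tuples that w.h.p. include the true $A$-tuple for some nonempty $A$.*

*Proof.* Let $\mathcal E$ be the event that the true $[L]$-tuple is $\epsilon$-typical with $\mathbf y$ on every segment. It holds w.h.p. At most $G^{|A|-|T|}$ $A$-tuples have correct part $T$. On $\mathcal E$, the likelihood ratio against $Q$ of each of them is at most $G^{cD_T}b^{O(1)}$. So for every $\varphi\ge0$,
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{\text{correct part }T}\varphi(\mathbf x_A,\mathbf y)\Big]\le G^{|A|-\Delta(T)}\,b^{O(1)}\,\mathbb E_Q\varphi.\tag{2}$$

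Call $A$ *hidden* if $\Delta(T)>0$ for every nonempty $T\subseteq A$. Under $Q$, an $A$-tuple is typical with probability at most $G^{-cD_A}b^{O(1)}$. By (2) and Markov's inequality, w.h.p.:

- a hidden $A$ has at most $G^{\Delta(A)}b^{O(1)}$ typical tuples;
- a minimal non-hidden $A$ has at most $b^{O(1)}$ typical tuples.

Put $e=e_\emptyset(R)$. Take an optimal schedule and stop it at its first non-hidden set. For each earlier set we construct an array of $G^eb^{O(1)}$ slots that w.h.p. contains the true tuple. For a singleton, list its interval. A merge of $A$ and $B$, both hidden, has three steps. Let $W$ attain $\mu(A,B)\le e$.

*Step 1: cleaning.* Erase atypical tuples. Compress the two arrays to $G^{\Delta(A)}b^{O(1)}$ and $G^{\Delta(B)}b^{O(1)}$ slots.

*Step 2: keys.* For each segment and each possible value of $(\mathbf x_J,\mathbf y)$ on it, draw a codebook of $2^{n(z+O(\epsilon))}$ independent words from $P_{W|X_JY}$. A word of the relevant codebook *fits* a tuple if it is jointly $2\epsilon$-typical with the tuple and $\mathbf y$ on that segment. A key of a tuple consists of its loci indexed by $J$ and the number of one fitting word in each segment.

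By (T), the codebook size can be chosen so that w.h.p. some word fits the true $F$-tuple in every segment. The true $A$-tuple and $B$-tuple then share a key.

By (T) and Markov's inequality, w.h.p. at most $2^{n(z-u+O(\epsilon))}$ words per segment fit the true $A$-tuple. For every $A$-tuple, list up to that many words per segment using tables, and make one record for each resulting key. Do the same for $B$, with $v$ in place of $u$. By (1), the arrays now have $G^{t_1}b^{O(1)}$ and $G^{t_2}b^{O(1)}$ slots.

*Step 3: joining.* Let $\varphi$ count the keys shared by the two parts of an $F$-tuple. Under $Q$, the pair $(\mathbf x_J,\mathbf y)$ is typical with probability at most $G^{-cD_J}b^{O(1)}$. Given this pair and a choice of words, the columns in $A\setminus B$ and $B\setminus A$ are independent. By (T), the words fit them with probabilities at most $G^{-c(D_A-D_J+u)}b^{O(1)}$ and $G^{-c(D_B-D_J+v)}b^{O(1)}$. There are $G^{cz}b^{O(1)}$ choices of words, so (1) gives
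$$G^{|F|}\,\mathbb E_Q\varphi\le G^{t_3}b^{O(1)}.$$
By (2), w.h.p. at most $G^eb^{O(1)}$ matches have a hidden correct part.

If $F$ is hidden, this counts all matches, and Lemma 1(ii) retains a true one. If $F$ is the last set, declare a match wanted when its correct part is not hidden. A true match is wanted, so Lemma 1(ii) returns some wanted match.

The last array therefore contains a tuple that is correct on some minimal non-hidden set. This also holds when the last set is a singleton. For each minimal non-hidden subset of the last set, project the array onto that subset, erase atypical tuples, and compress to $b^{O(1)}$ slots. ∎

*Algorithm.* Begin with $K=\emptyset$. Given a candidate for $S_K$, treat its columns as part of the label and apply Lemma 2, as in Remark 2. Repeat on all resulting candidates in parallel. After at most $L$ rounds there are $b^{O(1)}$ full candidates. Output the first one whose *score*
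$$D\big(\widehat P_{\mathbf x\mathbf y}\,\big\|\,p^L\times\widehat P_{\mathbf y}\big)$$
exceeds a threshold slightly below $D_{[L]}$. Here hats denote empirical laws.

*Analysis of the algorithm.* W.h.p., simultaneously for all $K$, the circuit for $K$ succeeds when given the true $K$-tuple. So $S$ is among the full candidates, and its score tends to $D_{[L]}$.

The score depends only on the set of loci. Consider a set whose causal members are $S_K$, with $K\ne[L]$. By the chain rule, its score is $D_K+o(1)$ plus a conditional empirical divergence of $L-|K|$ independent columns. By the method of types, the latter exceeds $t$ with probability at most $N^{O(1)}2^{-Nt}$. A union bound over $G^{L-|K|}$ sets shows that w.h.p. all their scores are at most
$$D_K+(L-|K|)/c+o(1).\tag{3}$$
This is bounded away from $D_{[L]}$ because $R<C$. The test is computed by tables for the counts in each segment, followed by one table on those counts. Choosing $\epsilon$ small proves (a). ∎

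### B. Converse Proof

Condition on $S_K$ and use Remark 2 to assume $K=\emptyset$ and $\tau<e_\emptyset(R)$.

Generate the data as follows. Draw a matrix $Z$ with i.i.d. entries from $p$. Independently draw $S$, and draw columns $\boldsymbol\xi=(\boldsymbol\xi_1,\dots,\boldsymbol\xi_L)$ and labels $\mathbf y$ from $P^N$. For $T\subseteq[L]$, let $Z^T$ be $Z$ with column $S_j$ replaced by $\boldsymbol\xi_j$ for every $j\in T$. The dataset is $(Z^{[L]},\mathbf y)$.

It suffices to show that, except with probability $G^{-\Omega(1)}$, the output equals the output on $(Z,\mathbf y)$. The latter is independent of $S$, so it contains a causal locus with probability $O(1/G)$. If $\tau<1$, the circuit reads a causal column with probability $O(G^{\tau-1})$, and we are done. Assume $\tau\ge1$.

Say that a function $g$ *senses* a nonempty set $A$ if the map $T\mapsto g(Z^T,\mathbf y)$, on subsets $T\subseteq A$, depends on every element of $A$.

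**Lemma 3.** *Let $g$ consist of at most two Boolean functions computed by shallow circuits of polynomial size. If $(\boldsymbol\xi,\mathbf y)$ is drawn from $Q^N$, then $g$ senses $A$ with probability at most $G^{-|A|+o(1)}$. The bound is uniform in $N$ and in circuits of the given size and depth.*

*Proof.* This is a form of Rossman's lemma [9]. See Appendix B. ∎

For sets $U\subseteq(\mathcal X^N)^A$ and $V\subseteq(\mathcal X^N)^B$, let
$$U\bowtie V=\{\mathbf x_F:\mathbf x_A\in U,\ \mathbf x_B\in V\}.$$
Writing $P$ and $Q$ also for their $N$-fold products, put
$$\Psi(U,V)=G^{|A|}Q(U)+G^{|B|}Q(V)+G^{|F|}Q(U\bowtie V).$$

**Lemma 4.** *Fix $\mathbf y,U,V$. Let $\mathcal T$ consist of the elements of $U\bowtie V$ that are $\epsilon$-typical with $\mathbf y$. For large $G$,*
$$P(\mathcal T\mid\mathbf y)\le G^{-\mu(A,B)+O(\epsilon)}\,\Psi(U,V).$$

*Proof.* See Appendix C. ∎

Let $\mathcal F$ be the smallest family that contains the singletons and contains $A\cup B$ whenever $A,B\in\mathcal F$ and $\mu(A,B)\le\tau$. Since $\tau<e_\emptyset(R)$,
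$$\Delta(A)>0\quad\text{for every }A\in\mathcal F.\tag{4}$$

Replace each AND or OR gate by a chain of gates with two inputs. This produces $O(G^\tau)$ gates. Each computes a function that has a circuit of the original depth and size $O(G^\tau)$, so Lemma 3 applies to it. For fixed $\epsilon>0$, the pair $(\boldsymbol\xi,\mathbf y)$ is $\epsilon$-typical except with probability $G^{-\Omega(1)}$. We intersect the events below with this event.

Fix a gate with inputs $g_1,g_2$, and sets $A,B\in\mathcal F$ with $A\cup B\notin\mathcal F$. Then $\mu(A,B)>\tau$. Given $(Z,S,\mathbf y)$, let $U$ be the set of $\boldsymbol\xi_A$ for which $g_1$ senses $A$. Define $V$ from $g_2$ and $B$ in the same way. On $U\bowtie V$, the pair $(g_1,g_2)$ senses $A\cup B$. Three applications of Lemma 3 give
$$\mathbb E\,\Psi(U,V)\le G^{o(1)}.$$
By Lemma 4, the probability that $g_1$ senses $A$ and $g_2$ senses $B$ is at most $G^{-\mu(A,B)+O(\epsilon)}$. For small $\epsilon$, a union bound excludes this for all gates and all such $A,B$, except with probability $G^{-\Omega(1)}$.

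It follows that every set sensed by a gate belongs to $\mathcal F$. Otherwise take a minimal sensed set $F\notin\mathcal F$, and the first gate that senses it. Inputs sense only singletons, and negation changes nothing, so this gate has two inputs. As functions of $T\subseteq F$, they depend on proper subsets $A,B$ with $A\cup B=F$. They sense these sets, which belong to $\mathcal F$ by minimality. This is an excluded event.

Finally, let $A\in\mathcal F$. On typical sequences the likelihood ratio of $(\boldsymbol\xi_A,\mathbf y)$ is at most $G^{cD_A+O(\epsilon)}$. By Lemma 3, a given output bit senses $A$ with probability at most $G^{-\Delta(A)+O(\epsilon)}$. There are only $O(\log G)$ output bits. By (4), except with probability $G^{-\Omega(1)}$, none of them senses any set.

A bit that is nonconstant in $T\subseteq[L]$ senses the set on which it depends. Hence the output is constant in $T$, which proves (b). ∎

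## V. Proof of Theorem 2

In this section and Appendix D, asymptotic notation refers to $L\to\infty$, with constants depending only on $q,\alpha,\gamma_0$. Let
$$\ell=\lceil20\log_qL\rceil,\qquad k=L-\log_qc,\qquad f_A(x_A)=\mathbb E[f(X)\mid X_A=x_A]-\gamma.$$
The likelihood ratio $\Lambda_A=P_{X_AY}/Q_{X_AY}$ satisfies $\Lambda_A-1=\pm(1-2\alpha)f_A/P_Y(y)$, with the sign determined by $y$. Hence
$$D_A\ln2\le\mathbb E_P[\Lambda_A-1]=\mathbb E_Q(\Lambda_A-1)^2=O(\|f_A\|_\infty^2).\tag{5}$$

**Lemma 5.** *All but an $o(1)$ fraction of the functions $f$ satisfy the following.*

(i) *$\|f_A\|_\infty^2=O(Lq^{|A|-L})$ for every $A$.*

(ii) *$D_A-D_{A\setminus\{j\}}=\Omega(q^{|A|-L})$ whenever $j\in A$ and $|A|\ge\ell$.*

(iii) *Let $a=|A\setminus B|\ge\ell$ and $a'=|B\setminus A|\ge\ell$. Let $\nu_1,\nu_2$ be laws on $\mathcal X^{A\setminus B},\mathcal X^{B\setminus A}$ with divergences $d_1,d_2$ from uniform. Then for every $x_J$,*
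$$\big|\mathbb E_{\nu_1\times\nu_2}f_F(\cdot,\cdot,x_J)-f_J(x_J)\big|=O\Big(\frac{d_1}{a}+\frac{d_2}{a'}+L\|f_A\|_\infty^2+L\|f_B\|_\infty^2\Big).$$

*Proof.* See Appendix D. ∎

*Capacity.* We have $D_{[L]}=h(\beta)-h(\alpha)=\Omega(1)$. If $1\le|K|\le L-\ell$, then $D_K=O(L^{-19})$ by (i) and (5). If $L-\ell<|K|<L$, then $D_{[L]}-D_K=\Omega(1)$ by (ii). In both cases $D_K\le|K|D_{[L]}/L$, so $C=D_{[L]}$.

*Upper bound.* Given $K$, form $A$ by adding $\lceil\max\{k,0\}\rceil+\ell$ further elements, or all remaining elements if there are fewer. Either $A=[L]$, or (ii) gives $c(D_A-D_K)=\Omega(q^\ell)\ge L$. In both cases $\Delta(A)\le\Delta(K)$. By (1), adding the elements one at a time with constant $W$ costs at most $|A\setminus K|$. Thus $E(R)\le\max\{k,0\}+\ell+1$.

*Lower bound.* We may assume $k\ge3\ell$. By (i) and (5), $\Delta(A)=|A|-o(1)$ whenever $|A|\le k-\ell$. Every schedule over $\emptyset$ therefore has a union $F=A\cup B$ with
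$$|A|,|B|\le k-2\ell<|F|.$$
It suffices to show that $\mu(A,B)\ge|F|-O(1)$. If $|F|\le k-\ell$, this follows from $t_3\ge\Delta(F)$. Otherwise $a=|A\setminus B|$ and $a'=|B\setminus A|$ are at least $\ell$.

Fix $W$. Let $\nu$ be the conditional law of $(X_{A\setminus B},X_{B\setminus A})$ given $(W,X_J,Y)$, with marginals $\nu_1,\nu_2$. Jensen's inequality gives
$$\frac{|F|-t_3}{c}=\mathbb E\big[\mathbb E_\nu\log\Lambda_F-D(\nu\|\nu_1\times\nu_2)\big]\le\frac{\mathbb E\big[\mathbb E_{\nu_1\times\nu_2}\Lambda_F-1\big]}{\ln2}.$$
Write $\Lambda_F-1=(\Lambda_F-\Lambda_J)+(\Lambda_J-1)$. Apply (iii) to the first term and (5) to the second. Here
$$\mathbb Ed_1=D_A-D_J+u,\qquad \mathbb Ed_2=D_B-D_J+v,$$
and $cL\|f_T\|_\infty^2=o(1)$ for $T=A,B,J$.

Put $\sigma=c(u+v-z)$. By (1), $t_3=|F|-\sigma+o(1)$. We obtain
$$\sigma\le O\Big(\frac{cu}{a}+\frac{cv}{a'}+1\Big).\tag{6}$$
We are done if $\sigma\le0$ or $\max\{t_1,t_2\}>|F|$. Otherwise (1) gives $cu=\sigma+c(z-v)\le\sigma+a+1$, and likewise $cv\le\sigma+a'+1$. Then (6) reads $\sigma\le O(\sigma/\ell+1)$, so $\sigma=O(1)$ and $t_3\ge|F|-O(1)$.

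Hence $e_\emptyset(R)\ge k-2\ell-O(1)$. ∎

## VI. Proof of Theorem 3

We use Nair's characterization of hypercontractivity [19], [20]. For a finite pair $(X',X'')$ and $\lambda_1,\lambda_2\in[0,1]$, the following are equivalent:

- $I(W;X',X'')\ge\lambda_1I(W;X')+\lambda_2I(W;X'')$ for every $W$;
- $\mathbb E[\varphi(X')\psi(X'')]\le\|\varphi\|_{1/\lambda_1}\|\psi\|_{1/\lambda_2}$ for all $\varphi,\psi\ge0$.

These properties are preserved under independent products of pairs.

The case $\tau<1$ is as before, so let $1\le\tau<\tau'<E(0)$. Choose a sequence $c\to\infty$ along which one set $K$ has $e_K>\tau'$, and reduce to $K=\emptyset$. Pass to a subsequence on which the family $\mathcal F$, defined with threshold $\tau'$, is constant. By (4), $D_A=0$ for every $A\in\mathcal F$. Thus $P$ and $Q$ agree on $(X_A,Y)$, and Lemma 3 controls the output bits for every $N$.

It remains to replace Lemma 4. Let $A,B\in\mathcal F$ with $F=A\cup B\notin\mathcal F$. The set of triples $(u,v,z)$ is compact, and convex by time sharing. For each $c$ in the sequence, the minimax theorem gives a probability vector $\theta$ such that $\sum_i\theta_it_i\ge\tau'$ for every $W$. With $\lambda_i=\theta_i+\theta_3$, this says
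$$\theta_1|A|+\theta_2|B|+\theta_3|F|+c(z-\lambda_1u-\lambda_2v)\ge\tau'.$$
Taking $W$ constant, and separately dividing by $c$, shows that a limit point $\theta$ satisfies
$$\theta_1|A|+\theta_2|B|+\theta_3|F|\ge\tau',\qquad z\ge\lambda_1u+\lambda_2v\ \text{ for all }W.$$
We may take $W$ constant except at one value of $(X_J,Y)$. The second inequality therefore holds conditionally on each such value.

Fix $(\mathbf x_J,\mathbf y)$, and let $U',V'$ be the corresponding sections of $U,V$. Nair's characterization, applied to their indicators, gives
$$
\begin{aligned}
P(U'\times V'\mid\mathbf x_J,\mathbf y)&\le Q(U')^{\theta_1}Q(V')^{\theta_2}\big(Q(U')Q(V')\big)^{\theta_3}\\
&\le G^{-\tau'}\big[G^{|A|}Q(U')+G^{|B|}Q(V')+G^{|F|}Q(U')Q(V')\big].
\end{aligned}
$$
Averaging over $\mathbf x_J$ yields $P(U\bowtie V\mid\mathbf y)\le G^{-\tau'}\Psi(U,V)$ for every $N$. Section IV-B now applies without typicality.

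*Parity.* Write bits as signs. Here $D_A=0$ for $A\ne[L]$, so every schedule over $\emptyset$ merges two proper subsets with union $[L]$. Given $(X_J,Y)$, the two sides consist of a pair of signs with correlation $\pm\rho$ and further independent bits. Boolean hypercontractivity [21] holds with $\lambda_1=\lambda_2=1/(1+\rho)$, so $u+v\le(1+\rho)z$. Consequently
$$\rho t_1+\rho t_2+(1-\rho)t_3\ge\rho(|A|+|B|)+(1-\rho)L\ge L,$$
and $E(0)\ge L/(1+\rho)$.

For the reverse inequality, a single unknown locus costs $1$. Otherwise split the unknown loci into two nonempty parts of size at most $L/2$. Each part is built at cost at most $L/2$. Let $\chi,\chi'$ be their parities, and absorb the known loci into $Y$. Take $W$ binary with
$$\mathbb P(W=1\mid X,Y)=\tfrac12\big(1+s(\chi+Y\chi')\big).$$
A second-order expansion gives $u/z,\ v/z\to(1+\rho)/2$ as $s\to0$. Let $c\to\infty$ and choose $s$ so that $cz=L/(1+\rho)$. By (1), each $t_i$ is at most $L/(1+\rho)+o(1)$. ∎

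## VII. Proof of Theorem 4

Let $\ell\in[\log^2G,2\log^2G)$ be a power of two. Transition probabilities over at least $\ell$ steps are within a factor $1\pm G^{-\omega(1)}$ of $p$. So on any set of loci that contains $S$ and has gaps at least $\ell$, the Markov and independent models differ by $G^{-\omega(1)}$ in total variation.

*Achievability.* In Section IV-A, also guess each $S_j\bmod\ell$, and keep only that residue class in $I_j$. By the observation above, the final list contains $S$ w.h.p. It remains to check the score test.

Call a locus *near* $S_j$ if their distance is less than $\ell$. A candidate uses nonadjacent intervals, so at most one of its loci is near each $S_j$. Let $K$ be the set of $j$ for which there is one.

Up to negligible error, the near symbols arise from $X_K$ through powers of the transition matrix or its time reversal. These channels preserve $p$. By data processing, the divergence of the near part is at most $D_K+o(1)$. There are only $\ell^{O(1)}$ near parts, so Hoeffding's inequality shows that w.h.p. all their empirical divergences are within $o(1)$ of the true values. The other columns of a candidate are independent of its near part and $\mathbf y$, up to error $G^{-\omega(1)}$. Hence (3) holds when $K\ne[L]$.

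Suppose $K=[L]$ but the locus near some $S_j$ is not $S_j$. The corresponding channel is a mixture of a fresh draw from $p$, with some fixed weight $\kappa>0$, and another channel preserving $p$. By convexity, the score is at most
$$\kappa D_{[L]\setminus\{j\}}+(1-\kappa)D_{[L]}+o(1).$$
This is bounded away from $D_{[L]}$ because $C>0$.

*Converse.* Take an instance of the independent model with $G'=\lfloor G/\ell^2\rfloor$ loci. Divide $[G]$ into blocks of length $\ell^2$. Place column $i$ at a random site of block $i$, avoiding the last $\ell$ sites. Fill the remaining sites from the chain conditioned on the placed symbols. The resulting dataset and causal loci are within $o(1)$ in total variation of the Markov model.

Once the randomness is fixed, each new entry depends on at most two original entries. Block numbers are leading bits of indices. A Markov decoder therefore yields a decoder for the independent model, with a constant factor more wires and constant extra depth. Since $\log G'\sim\log G$, Theorem 1(b) applies. ∎

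## VIII. Conclusion and Discussion

We have determined the tradeoff between sample size and decoder size for shallow circuits and every fixed association law. For the random functions of [1], such circuits attain no fixed positive rate without nearly exhaustive search. Three limitations remain.

- **Depth.** The converse does not cover general algorithms, and the formula can fail for them. For large $L$ and strong noise, Valiant's exponent of about $0.8L$ for parities [8] is below $L/(1+\rho)$. Whether algebraic methods give a comparable gain for a random function at a positive rate is open.
- **Growing $L$.** We let $G\to\infty$ with $L$ fixed, and only then let $L$ grow in Theorem 2. Highly polygenic traits need a uniform analysis.
- **Long-range dependence.** Theorem 4 requires rapid mixing. It does not cover populations whose allele frequencies differ throughout the genome.

## Appendix A: Proof of Lemma 1

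*Lookup.* We first give a circuit that takes an array of keyed records and an array of keyed requests. Each request receives either nothing or a record with its key. Any given request whose key is present is answered w.h.p. The construction is a simple version of routing with combining [22].

Place the slots of an array at the leaves of a $b$-ary tree of constant height $r=\lceil\log_bM\rceil$. Hash keys to $r+1$ digits in base $b$ by a random $\mathbb F_2$-linear map. Each hash bit is a parity of $O(\log G)$ bits, which has constant depth and size $G^{o(1)}$.

A node of height $i$ has one cell for each string of $i+1$ digits. A leaf puts its record in the cell named by the first hash digit. At a higher node, the cell named $w$ examines the $b$ cells of its children named by $w$ without its last digit. It copies the first record whose hash begins with $w$. Each level has $b^{r+1}$ cells, each of circuit size $b^{O(1)}$.

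Fix a record. Its ancestor of height $i$ has $b^i$ leaves. A different key among them shares its first $i+1$ hash digits with probability at most $1/b$. So, with probability at least $1-r/b$, every cell on its path holds a record with its key.

Build this structure for both arrays with the same hash. At the roots, answer a request if the corresponding record has the same key. Then pass answers down the request structure. Each cell takes the answer from a cell above it that holds the same key, if there is one. This implements lookup.

*Compression.* Use a random linear hash of the whole record as its key, with between $bM'$ and $2bM'$ possible values. Request every value once. A given record collides with a different one with probability at most $1/b$.

*Join.* First suppose that there are at most $M$ matches, and fix one. For every power of two $t\le2M$, do the following in parallel.

1. Sample each right record with probability $\min\{1,b/t\}$. Retain the left records whose keys are found in this sample.
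2. Compress the retained left records, marked with their slot numbers, to $O(Mb^3/t)$ slots.
3. Give every original right record a random tag in $[bt]$. For each remaining left record, request its key with every tag.

Consider the $t$ for which the key of the fixed match occurs on the right more than $t/2$ and at most $t$ times. W.h.p. its left record survives the first step. The expected number of survivors is at most $Mb/t$, so w.h.p. there are at most $Mb^2/t$, and that record survives compression. W.h.p. the tag of the right record is unique among records with its key. The fixed match is then output. The total size is $Mb^{O(1)}$.

In general, let $\Sigma\le M^2$ be the number of matches. For each $\gamma=1,\frac12,\frac14,\dots$ down to $1/(2M)$, sample the left array at rate $\gamma$. Run the preceding circuit with $2bM$ in place of $M$.

If $\Sigma\le bM$, the choice $\gamma=1$ succeeds. Otherwise some $\gamma$ has $bM/2<\gamma\Sigma\le bM$. Each left record has at most $M$ matches, so the sampled count has variance at most $bM^2$. By Chebyshev's inequality it lies in $(M,2bM]$ w.h.p. The sample then contains a wanted match, which is output w.h.p. ∎

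## Appendix B: Proof of Lemma 3

Let $k=|A|$. Take independent matrices $Z_0,Z_1$ with i.i.d. entries from $p$. For $\omega\in\{0,1\}^G$, let $Z(\omega)$ take its $i$-th column from $Z_{\omega_i}$. For uniform $\omega$, flipping the coordinates $S_j$ realizes exactly the replacement experiment under $Q$.

Fix $Z_0,Z_1,\mathbf y$. Every input bit becomes a constant or a literal in $\omega$. Thus $\tilde g(\omega)=g(Z(\omega),\mathbf y)$ is computed by circuits with at most $s=G^{O(1)}$ gates in total and depth $d=o(\log G/\log\log G)$. We must bound the probability $\pi$ that $\tilde g$, restricted to a uniform $k$-dimensional subcube, depends on all $k$ coordinates.

Håstad's switching lemma [21, §4.5] concerns a DNF or CNF of width $w$ under a random restriction that leaves each variable free with probability $\theta$. It states that the restricted function has decision-tree depth at least $t$ with probability at most $(5\theta w)^t$.

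Take $w=\lceil\log(sG^k)\rceil$, and apply the lemma layer by layer with $\theta=1/(10w)$ and $t=w$. Overall, each variable stays free with probability $(10w)^{-d}$. Except with probability $s2^{-w}\le G^{-k}$, the restricted $\tilde g$ has a decision tree of depth at most $2w$.

Complete the restriction to a uniform $\omega$. Call a $k$-set of free variables *good* if $\tilde g$ depends on all of them on the corresponding subcube through $\omega$. The expected number of good sets is $\pi\binom Gk(10w)^{-dk}$.

Suppose the decision tree exists, and let $T$ be a proper subset of a good set. The paths followed by the $2^{|T|}$ points obtained by flipping coordinates in $T$ must query another member of the good set. Otherwise the function on its subcube would depend only on $T$. So each good set can be built one element at a time, with at most $2^kw$ choices per step. Therefore
$$\pi\binom Gk(10w)^{-dk}\le(2^kw)^k+1.$$
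Since $w=O(\log G)$, this gives $\pi\le G^{-k+o(1)}$. ∎

## Appendix C: Proof of Lemma 4

Assume $\mathcal T\ne\emptyset$, and let $\tilde{\mathbf X}$ be uniform on $\mathcal T$. Write $\tilde H_T=H(\tilde{\mathbf X}_T)$ and $H_T=H(X_T|Y)$.

A typical $\mathbf x_T$ has mass $2^{-N(H_T+O(\epsilon))}$ under $P(\cdot|\mathbf y)$ and mass $2^{-N(H_T+D_T+O(\epsilon))}$ under $Q$. Entropy is at most the logarithm of the support size. Hence, up to additive errors $O(\epsilon N)$,
$$
\begin{aligned}
\log P(\mathcal T\mid\mathbf y)&=\tilde H_F-NH_F,\\
\log\big(G^{|A|}Q(U)\big)&\ge\Delta(A)\log G+\tilde H_A-NH_A,\\
\log\big(G^{|B|}Q(V)\big)&\ge\Delta(B)\log G+\tilde H_B-NH_B,\\
\log\big(G^{|F|}Q(U\bowtie V)\big)&\ge\Delta(F)\log G+\tilde H_A+\tilde H_B-\tilde H_J-NH_F.
\end{aligned}\tag{7}
$$
For the last line, couple copies of $\tilde{\mathbf X}_A$ and $\tilde{\mathbf X}_B$ to be conditionally independent given their common $J$-part. The result lies in $U\bowtie V$ and has entropy $\tilde H_A+\tilde H_B-\tilde H_J$. Each of its columns is typical, which determines its $Q$-mass to the required accuracy.

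Let $i$ be uniform on $[N]$. Let $X'$ be row $i$ of $\tilde{\mathbf X}$, let $Y'=y_i$, and define
$$W=\big(i,\ \text{the rows of }\tilde{\mathbf X}\text{ before }i,\ \text{the rows of }\tilde{\mathbf X}_J\text{ after }i\big).$$
The chain rule, and the fact that conditioning reduces entropy, give
$$
\begin{aligned}
\tilde H_F-\tilde H_J&=N\,H(X'_F\mid X'_J,Y',W),\\
\tilde H_F-\tilde H_A&\le N\,H(X'_F\mid X'_A,Y',W),\\
\tilde H_F-\tilde H_B&\le N\,H(X'_F\mid X'_B,Y',W).
\end{aligned}\tag{8}
$$

The law of $(X',Y')$ is within a factor $1\pm\epsilon$ of $P_{X_FY}$. Attach $W$ to $(X_F,Y)\sim P$ through the same conditional law. The two joint laws are again within this factor, so each is a mixture containing the other with weight $1-O(\epsilon)$. Conditional entropy is concave in the joint law, and those in (8) lie in $[0,L\log q]$. They therefore change by $O(\epsilon)$, regardless of the alphabet of $W$, and we may drop the primes.

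Subtract the first line of (7) from the other three. By (8), the differences are at least $t_1\log G$, $t_2\log G$ and $t_3\log G$, up to $O(\epsilon N)$. For the third, we use
$$
\begin{aligned}
\tilde H_A+\tilde H_B-\tilde H_J-\tilde H_F&=(\tilde H_F-\tilde H_J)-(\tilde H_F-\tilde H_A)-(\tilde H_F-\tilde H_B)\\
&\ge N\,I(X_A;X_B\mid W,X_J,Y)-O(\epsilon N).
\end{aligned}
$$
Since $\max_it_i\ge\mu(A,B)$, the lemma follows. ∎

## Appendix D: Proof of Lemma 5

By Hoeffding's inequality for sampling without replacement, the average of $f$ on a fixed set of $n$ points differs from $\gamma$ by at least $t$ with probability at most $2e^{-2nt^2}$.

*Proof of (i).* Apply this inequality with $n=q^{L-|A|}$, and take a union bound over the $(q+1)^L$ choices of $(A,x_A)$.

*Proof of (ii).* Pinsker's inequality gives
$$D_A-D_{A\setminus\{j\}}=I(X_j;Y\mid X_{A\setminus\{j\}})=\Omega\big(\mathbb E(f_A-f_{A\setminus\{j\}})^2\big).$$
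First let the values of $f$ be i.i.d. $\mathrm{Bern}(\gamma)$. For each $x_{A\setminus\{j\}}$, consider the difference of $f_A$ at two fixed values of $x_j$. It is an average of $q^{L-|A|}$ independent symmetric variables in $\{0,\pm1\}$, each of variance $\Omega(1)$. By the Paley–Zygmund inequality, its square is $\Omega(q^{|A|-L})$ with probability $\Omega(1)$.

These $q^{|A|-1}$ differences are independent, so (ii) fails for a given $(A,j)$ with probability $e^{-\Omega(L^{20})}$. As in [1], conditioning on exactly $\gamma q^L$ ones multiplies this by at most $q^L+1$. A union bound completes the argument.

*Proof of (iii).* There are $e^{O(L^8)}$ choices of $A,B,x_J$ and of sets $\mathcal U\subseteq\mathcal X^{A\setminus B}$, $\mathcal V\subseteq\mathcal X^{B\setminus A}$ with at most $L^7$ elements each. The sum of $f_F(\cdot,\cdot,x_J)$ over $\mathcal U\times\mathcal V$ exceeds $t$ in absolute value with probability at most $2e^{-2t^2/L^{14}}$. So, for almost all $f$, all these sums are $O(L^{11})$.

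Define the bilinear form
$$\langle\varphi,\varphi'\rangle=\mathbb E\big[\varphi(X_{A\setminus B})\,\varphi'(X_{B\setminus A})\,f_F(X_{A\setminus B},X_{B\setminus A},x_J)\big],$$
with expectations and norms taken under uniform laws. A measure of mass at most one with atoms at most $L^{-7}$ is a convex combination of the measures $L^{-7}\mathbf 1_{\mathcal U}$, $|\mathcal U|\le L^7$. Splitting into positive and negative parts, we obtain
$$|\langle\varphi,\varphi'\rangle|=O(L^{-3})\tag{9}$$
whenever $\|\varphi\|_1,\|\varphi'\|_1\le2$, $|\varphi|\le q^aL^{-7}$ and $|\varphi'|\le q^{a'}L^{-7}$.

In particular, the associated operator has $\infty\to1$ norm $O(L^{-3})$. Its $1\to\infty$ norm is at most one. By Riesz–Thorin interpolation, its $2\to2$ norm is $O(L^{-3/2})$.

Now let $1+\varphi$ and $1+\varphi'$ be the densities of $\nu_1$ and $\nu_2$, and put $d=d_1+d_2$. The quantity in (iii) is
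$$|\langle\varphi,1\rangle+\langle1,\varphi'\rangle+\langle\varphi,\varphi'\rangle|.$$
Pinsker's inequality gives $\|\varphi\|_1=O(\sqrt{d_1})$, so
$$|\langle\varphi,1\rangle|\le\|\varphi\|_1\|f_A\|_\infty=O\big(d_1/L+L\|f_A\|_\infty^2\big).$$
The second term is symmetric.

For the third, split $\varphi=\varphi_1+\varphi_2+\varphi_3$ according to whether $1+\varphi$ lies in $[0,2]$, in $(2,q^aL^{-7}]$, or above. The function $s\ln s-s+1$ is at least $(s-1)^2/4$ on $[0,2]$ and at least $\frac12(s-1)\ln s$ for $s\ge1$. Since $q^aL^{-7}\ge q^{a/2}$,
$$\|\varphi_1\|_2^2=O(d_1),\qquad\|\varphi_2\|_1=O(d_1),\qquad\|\varphi_3\|_1=O(d_1/a).$$
Split $\varphi'$ in the same way. The resulting terms are of three kinds.

- Terms containing $\varphi_3$ or $\varphi_3'$ are $O(d_1/a+d_2/a')$, because $|f_F|\le1$.
- The term $\langle\varphi_1,\varphi_1'\rangle$ is $O(L^{-3/2}d)$, by the $2\to2$ bound.
- Each remaining term is $O(L^{-3})$ by (9), and $O(d^{3/2})$ by the $L_1$ bounds. It is therefore $O\big((L^{-3})^{1/3}(d^{3/2})^{2/3}\big)=O(d/L)$.

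As $a,a'\le L$, this proves (iii). ∎
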